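\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\sH}{\mathbb H}
\newcommand{\bu}{\boldsymbol u}
\newcommand{\bv}{\boldsymbol v}
\newcommand{\bw}{\boldsymbol w}
\newcommand{\f}{\boldsymbol f}
\newcommand{\bx}{\boldsymbol x}
\newcommand{\bp}{\boldsymbol p}
\newcommand{\bb}{\mathbf b}
\newcommand{\bc}{\mathbf c}
\newcommand{\bd}{\mathbf d}
\newcommand{\mA}{\mathcal A}
\newcommand{\mE}{\mathcal E}
\newcommand{\mL}{\mathcal L}
\newcommand{\mN}{\mathcal N}
\newcommand{\mO}{\mathcal O}
\newcommand{\mP}{\mathcal P}
\newcommand{\mV}{\mathcal V}
\newcommand{\fA}{\mathfrak A}
\newcommand{\sR}{\mathsf R}
\newcommand{\sJ}{\mathsf J}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
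\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{system}[theorem]{System}
\numberwithin{equation}{section}

\title[Viscosity from at most three Fourier coefficients]{At most three Fourier coefficients determine the viscosity and the state of the Navier--Stokes equations for a generic steady force}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
How many Fourier modes of a two-dimensional flow must be recorded in order to know its viscosity? In the available results, this number grows with the Grashof number. We prove that, for a generic time-independent force, it does not grow at all. One prescribed real Fourier coefficient, observed on an arbitrarily short time interval, determines the viscosity and the entire trajectory of every unsteady flow on the global attractor, simultaneously for all viscosities. When steady flows are included, three coefficients suffice and two do not. In addition, at any given viscosity, a single real Fourier coefficient is determining in the sense of Foias and Prodi. The proof shows that a small steady force at high wavenumbers can alter the observed low modes by much more than it alters the dynamics.
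\end{abstract}

\maketitle

\section{Introduction}
The equations governing a physical process are often better known than the coefficients that appear in them. These coefficients must then be inferred from measurements, which usually record only a small part of the state. For a system
\[
\frac{d\bu}{dt}=F_\nu(\bu)
\]
with an unknown parameter $\nu$ and finite-dimensional observations $\mO(\bu(t))$, the first question is whether two values of $\nu$ can produce the same record. If they can, no estimation method can tell them apart.

Biswas and Hudson \cite{BH} posed this question for the viscosity of the two-dimensional periodic Navier--Stokes equations, observed through the Fourier modes $|k|<N$ of a trajectory on the global attractor. They proved uniqueness and Lipschitz stability when $N$ is large in terms of the force, the range of viscosities and the size of the data. A recovery algorithm based on nudging was proposed in \cite{CHL} and analyzed in \cite{M}, and identifiability criteria on finite time windows were recently given in \cite{MSW}. This theory rests on the mechanism of Foias and Prodi \cite{FP}: one observes so many modes that viscosity controls all the others. The number of observations therefore tends to infinity with the Grashof number. The same is true of the bounds on the number of determining modes when the viscosity is known \cite{JT}.

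No fixed set of modes can work for every force. If the force has period $2\pi/N$ in both variables, then at each viscosity there is a steady solution with that period, and its modes $|k|<N$ all vanish. Such forces are very special, however. The embedding theorem of Takens \cite{T} suggests that, in the absence of a coincidence, one scalar time series should contain all the information. Kalantarov, Kostianko and Zelik \cite{KKZ} state this expectation in their discussion of determining modes.

\subsection{Overview of Results}
We confirm this expectation for prescribed Fourier coefficients, with the viscosity included among the unknowns. For a time-independent force that is generic in the sense of Baire, in any Sobolev space of nonnegative order or among smooth forces, we prove the following.
\begin{enumerate}
\item One real Fourier coefficient, observed on any time interval, determines the viscosity in $(0,\infty)$ and the trajectory of every unsteady flow on the attractor (Theorem~\ref{thm:unsteady}). A version with finitely many sampling times also holds (Theorem~\ref{thm:samples}).
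\item Three real coefficients do the same for all flows on the attractor, steady or not (Theorem~\ref{thm:main}). Any two coefficients fail on an open set of forces (Theorem~\ref{thm:sharp}).
\item At any given viscosity, one real coefficient is asymptotically determining for arbitrary solutions (Corollary~\ref{cor:determining}).
\end{enumerate}
There is no restriction on the Grashof number, and no non-degeneracy condition is imposed on the data.

The closest earlier results with a single observation are the infinite-dimensional Takens theorems of \cite{R,KKZ}. There the \emph{observable} is perturbed, and the determining functional is a generic nonlinear function of the state, for instance a polynomial of high degree. Results for suitably chosen point values can be found in \cite{KR}. Here the observable is linear, prescribed, and blind to small scales. We perturb only the steady force, which depends neither on the state, nor on time, nor on the viscosity.

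Our method turns a perturbation of the force into a perturbation of the observable. Short waves sustained by a steady force are distorted by the large-scale flow, so their Reynolds stress depends on that flow. The simplest instance is the anisotropic kinetic alpha effect of Frisch, She and Sulem \cite{FSS}. We show that these stresses are rich enough to imitate a linear change of variables in the equation. A change of variables moves the observed coefficient but leaves the dynamics intact, and so the counting argument of Sauer, Yorke and Casdagli \cite{SYC} becomes available. The successive enlargement of the class of stresses is in the spirit of the saturation method of Agrachev and Sarychev \cite{AS}, although their controls depend on time.

Section~\ref{sec:prelim} fixes the setting. In Section~\ref{sec:formal} we compute the stresses that short waves produce, and in Section~\ref{sec:realize} we justify these expansions on the attractor. Section~\ref{sec:indep} shows that the points of the attractors are generically linearly independent. The inverse problem is treated in Section~\ref{sec:unsteady} for unsteady flows and in Section~\ref{sec:steady} for steady ones.

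\section{Preliminaries}\label{sec:prelim}
\subsection{The Navier--Stokes equations and modal observations}
Let $\Omega=[0,2\pi]^2$, with periodic boundary conditions and points $\bx=(x,y)$. Let $H$ be the space of real, mean-free, divergence-free $L^2$ vector fields, with norm $|\cdot|$. We write $A$ for the Stokes operator, $B$ for the projected advection term, and $P_N$ for the projection onto the modes $|k|<N$.

\begin{system}[Navier--Stokes with a steady force]
Given $\nu>0$ and $\f\in H$,
\begin{equation}\label{eq:nse}
\frac{d\bu}{dt}+\nu A\bu+B(\bu,\bu)=\f .
\end{equation}
\end{system}

\begin{definition}[Modal Observation]
A \emph{modal observation} is a nonzero linear functional $\ell:H\to\R$ such that $\ell=\ell\circ P_N$ for some $N$.
\end{definition}
The real or imaginary part of one Fourier coefficient of the vorticity is an example.

Put $\sH^s=D(A^{s/2})$, and let $\sH^\infty=\bigcap_s\sH^s$ carry its Fr\'echet topology. A property holds for \emph{generic} $\f\in\sH^s$ if it holds on a countable intersection of open dense sets. We call a set of forces \emph{thin} if it is closed in $H$ and contains no nonempty open subset of $\sH^s$, for any integer $s\ge1$. The complement of a thin set contains trigonometric polynomials arbitrarily close, in any Sobolev norm, to any given one. It is therefore open and dense in $\sH^s$ for every $0\le s\le\infty$.

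\subsection{Flows on the global attractor}
A \emph{flow} for $\f$ is a pair $(\nu,\bu)$, where $\bu:\R\to H$ is a bounded solution of \eqref{eq:nse}. Equivalently, $\bu$ is a trajectory on the global attractor $\mA_\nu$. On $(0,\infty)\times H$ we use the distance $|\nu-\gamma|+|\bu-\bv|$. Throughout, $[\nu_0,\nu_1]$ is a compact subinterval of $(0,\infty)$. The following properties are classical \cite{CF,Tem,FT89}.

\begin{fact}\label{fact}
\begin{enumerate}[(i)]
\item Flows are real analytic in $t$. In particular, two flows with the same viscosity that agree at one time coincide. If $\f$ is a trigonometric polynomial, flows are also real analytic in $\bx$.
\item For $s=0,1$, the sets $\mA_\nu$ are bounded in $\sH^{s+2}$, uniformly for $\nu\in[\nu_0,\nu_1]$ and $\f$ in a bounded subset of $\sH^s$.
\item If $\f_j\to\f$ in $H$ and $(\gamma_j,\bu_j)$ are flows for $\f_j$ with $\gamma_j\in[\nu_0,\nu_1]$, then a subsequence converges in $H$, locally uniformly in time, to a flow for $\f$.
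\end{enumerate}
\end{fact}

\subsection{The stream function}
We write $\f=\nabla^\perp F$, where $\nabla^\perp=(-\partial_y,\partial_x)$ and $F$ has mean zero, and we refer to $F$ also as the force. The mean-free stream function $\psi$ of a flow is normalized by
\[
\bu(t)=\nu\nabla^\perp\psi(\nu t),\qquad\text{and we set}\qquad \theta=\nu^{-2}.
\]
For a pair of functions $S=(S_1,S_2)$ and for vectors $X,Y\in\C^2$, let
\begin{gather*}
\sR S=\Delta^{-1}\big((\partial_x^2-\partial_y^2)S_1+2\partial_x\partial_yS_2\big),\\
q(X,Y)=\tfrac12\big(X_1Y_2+X_2Y_1,\;X_2Y_2-X_1Y_1\big).
\end{gather*}
The curl of $(\bu\cdot\nabla)\bu$ equals $(\partial_x^2-\partial_y^2)(u_1u_2)+\partial_x\partial_y(u_2^2-u_1^2)$. Hence \eqref{eq:nse} becomes
\begin{equation}\label{eq:stream}
\mN(\psi):=\partial_t\psi-\Delta\psi-\sR q(\nabla\psi,\nabla\psi)=\theta F .
\end{equation}
The linearization of $\mN$ at $\psi$ is
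\[
\mL_\psi\xi=\partial_t\xi-\Delta\xi-2\sR q(\nabla\psi,\nabla\xi).
\]

\subsection{Standard estimates}
We use the norms $\|\phi\|_\sigma=\sum_{k\ne0}|k|^\sigma|\hat\phi_k|$, for which
\begin{equation}\label{eq:bilinear}
\|\sR q(\nabla\phi,\nabla\phi')\|_0\le C\|\phi\|_1\|\phi'\|_1 .
\end{equation}
By Fact~\ref{fact}(ii), $\sup_t\|\psi(t)\|_1$ is bounded in terms of $\nu_0$, $\nu_1$ and the $\sH^1$ norm of $\f$. For an integer $K\ge1$, let $\varrho_K(k)=\dist(k,K\Z^2)$. The next two lemmas are variants of the Gevrey estimate of \cite{FT89} and of the covering argument of \cite{EMZ}. Their proofs are in the Appendix.

\begin{lemma}\label{lem:smooth}
Let $\psi$ solve \eqref{eq:stream} on $\R$, with $\sup_t\|\psi(t)\|_1\le R$ and $\theta\sum_ke^{\varrho_K(k)}|\hat F_k|\le R$. Then $\|\partial_t^jP_{K/2}\psi(t)\|_\sigma\le C(R,j,\sigma)$ for all $t$, $j$ and $\sigma$. The constant does not depend on $K$.
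\end{lemma}

\begin{lemma}\label{lem:cover}
For every $R$ there is an integer $d$ with the following property. Let $T>0$ and $0<\rho<1$, and let $F$ be a trigonometric polynomial. The smooth mean-free functions $\psi$ such that
\[
\|\psi(t)\|_1\le R,\qquad \|\mN(\psi)(t)-F\|_0\le\rho\qquad\text{for all }t\in\R
\]
can be divided into at most $C(R)\rho^{-d}$ classes, so that any two members of a class satisfy $\|\psi(t)-\psi'(t)\|_1\le C(R,T)\rho$ for $|t|\le T$.
\end{lemma}

\section{Reynolds Stresses of Short Steady Waves}\label{sec:formal}
This section is purely algebraic. Let $\fA$ be the algebra of complex polynomials in the symbols $\partial_t^c\partial^\beta\psi$, $|\beta|\ge1$, and $\partial^\beta a$, $|\beta|\ge0$. Here $\beta$ is a spatial multi-index, and $a$ stands for an amplitude with $\partial_ta=0$. These symbols have \emph{weights} $2c+|\beta|$ and $|\beta|$, respectively. A \emph{stress} is an element of $\fA^2$.

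We work with formal Laurent series in $K^{-1}$. For $p\in\R^2\setminus\{0\}$, a superscript $p$ on an operator denotes conjugation by $e^{iKp\cdot\bx}$. Thus $\nabla^p=\nabla+iKp$. The operator $\Delta^p$ has leading term $-K^2|p|^2$, so it is invertible, and $\sR^p$ and $\mL^p=\mL^p_\psi$ are defined. With $U=\nabla^\perp\psi$ we have
\begin{equation}\label{eq:inverse}
(\mL^p)^{-1}=\frac1{K^2|p|^2}\Big(1-\frac{i\,p\cdot(U-2\nabla)}{K|p|^2}+O(K^{-2})\Big).
\end{equation}
The first term of this series that contains a time derivative is $-K^{-4}|p|^{-4}\partial_t$.

Given nonzero vectors $p_1,\dots,p_n$ and steady amplitudes $a_1,\dots,a_n$, add the force $-\Delta\sum_j\epsilon_ja_je^{iKp_j\cdot\bx}$ to \eqref{eq:stream}. We solve the oscillating part of the resulting equation with the ansatz
\[
\psi+\sum_{\mu\neq0}\epsilon^\mu\xi_\mu e^{iKp_\mu\cdot\bx},\qquad p_\mu=\sum_j\mu_jp_j,
\]
where $\mu$ is a multi-index. That is, we set $\xi_\mu=0$ if $p_\mu=0$, and otherwise define $\xi_\mu$ recursively by
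\begin{equation}\label{eq:recursion}
\mL^{p_\mu}\xi_\mu=\begin{cases}-\Delta^{p_j}a_j,&\epsilon^\mu=\epsilon_j,\\ \sR^{p_\mu}S_\mu,&|\mu|\ge2,\end{cases}
\qquad
S_\mu=\sum_{\substack{\mu'+\mu''=\mu\\ \mu',\mu''\ne0}}q\big(\nabla^{p_{\mu'}}\xi_{\mu'},\nabla^{p_{\mu''}}\xi_{\mu''}\big).
\end{equation}
The terms left over are the non-oscillating stresses $\epsilon^\mu S_\mu$ with $p_\mu=0$. For a single wave with vector $p$ and amplitude $1$, the first envelope is
\begin{equation}\label{eq:single}
\xi_p=1-\frac{i\,p\cdot U}{K|p|^2}+\frac{4(p\cdot\nabla)(p\cdot U)-(p\cdot U)^2}{K^2|p|^4}+O(K^{-3}).
\end{equation}

\begin{definition}[Attainable Stresses]
An \emph{$n$-cell}, $n\ge2$, is a list $\bp=(p_1,\dots,p_n)$ of vectors in $\R^2$ whose sum is zero and whose nonempty proper subsums are all nonzero. With $a_1=a$ and $a_2=\dots=a_n=1$, its stress is
\[
\Phi(\bp)=S_{(1,\dots,1)}=\sum_{w\ge0}K^{2-w}\Phi_w(\bp)[a,\psi].
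\]
Let $\mE_n$ be the complex span of all $\Phi_w(\bp)[\partial^\beta a,\psi]$ with $\bp$ an $n$-cell, and let $\mE=\sum_n\mE_n$.
\end{definition}

By induction in \eqref{eq:recursion}, $\Phi_w(\bp)$ is linear in $a$ and has weight $w$, so it lies in a fixed finite-dimensional space. It is a rational function of $\bp$. It is homogeneous of degree $2-w$ in $\bp$, since only the products $Kp_j$ enter.

We shall use attainable stresses to drive further waves. Let $E,E'$ be stresses that are linear in $a$. Put $e_1=(1,0)$, $a'=ae^{iKx}$ and $a''=e^{-iKx}$. Let $\phi=\xi e^{iKx}$ and $\phi'=\xi'e^{-iKx}$, where
\[
\xi=(\mL^{e_1})^{-1}\sR^{e_1}\big(e^{-iKx}E[a',\psi]\big),\qquad
\xi'=(\mL^{-e_1})^{-1}\sR^{-e_1}\big(e^{iKx}E'[a'',\psi]\big).
\]
With $D$ denoting linearization in $\psi$, define
\begin{equation}\label{eq:bracket}
\{E,E'\}=DE[a',\psi]\phi'+DE'[a'',\psi]\phi+2q(\nabla\phi,\nabla\phi').
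\end{equation}
The exponentials cancel, so this is a Laurent series whose coefficients are stresses.

\begin{lemma}\label{lem:compose}
\begin{enumerate}[(i)]
\item If $E,E'\in\mE$, then the coefficient of each negative power of $K$ in $\{E,E'\}$ belongs to $\mE$.
\item $\mE_n\subset\mE_{n+1}$. Hence each element of $\mE$ lies in some $\mE_n$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $\bp'$ and $\bp''$ be cells, indexed by disjoint sets $I$ and $J$. Assume for now that the only vanishing subsums of the joint list are those over $\emptyset$, $I$, $J$ and $I\cup J$. In the list $(\tau\bp',\tau\bp'')$, add $e_1$ to the first vector of $\tau\bp'$ and subtract it from the first vector of $\tau\bp''$. For large $\tau$ this gives a cell $\bp(\tau)$.

Each $\Phi_w(\bp(\tau))$ is a rational function of $\tau$ with values in a finite-dimensional subspace of $\mE$. Its Laurent coefficients at $\tau=\infty$ therefore belong to $\mE$. We find them by solving \eqref{eq:recursion} in the ring $\fA((\tau^{-1}))((K^{-1}))$, where the solution is again unique. We may work modulo all $\epsilon_j^2$.

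Put $\Lambda=\tau K$. Absorb the factors $e^{\pm iKx}$ into the amplitudes $a'$ and $a''$, and absorb the two waves whose frequency does not involve $\Lambda$ into the background:
\[
\tilde\psi=\psi+\epsilon^I\xi_Ie^{iKx}+\epsilon^J\xi_Je^{-iKx}.
\]
The equations for the remaining waves are then exactly \eqref{eq:recursion} for the list $(\bp',\bp'')$, with large parameter $\Lambda$ and background $\tilde\psi$. In its solution, the coefficient of $\Lambda^{-w}$ is a differential polynomial of weight $w$. It gains at most $w$ powers of $K$ from differentiating $e^{\pm iKx}$. This solution thus lies in the ring above, and by uniqueness it is the one we seek.

The part of the total stress that does not oscillate at scale $\Lambda$ is consequently
\begin{multline*}
q(\nabla\tilde\psi,\nabla\tilde\psi)+\sum_w\Lambda^{2-w}\Big(\epsilon^I\Phi_w(\bp')[a',\tilde\psi]
+\epsilon^J\Phi_w(\bp'')[a'',\tilde\psi]+\epsilon^{I\cup J}Z_w[a',a'',\psi]\Big),
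\end{multline*}
where $Z_w$ is a differential polynomial, bilinear in $a'$ and $a''$. In particular, $Z_w[a',a'',\psi]$ is a \emph{polynomial} in $K$. The coefficients of $\epsilon^I$ and $\epsilon^J$ give the equations for $\xi_I$ and $\xi_J$. The coefficient of $\epsilon^{I\cup J}$ then gives
\[
\Phi(\bp(\tau))=\sum_{w,w'}\Lambda^{4-w-w'}\{\Phi_w(\bp'),\Phi_{w'}(\bp'')\}+\sum_w\Lambda^{2-w}Z_w .
\]
Distinct monomials in $\Lambda,K$ are distinct monomials in $\tau,K$. So for $j<0$ and each $l$, the coefficient of $K^j$ in $\sum_{w+w'=l}\{\Phi_w(\bp'),\Phi_{w'}(\bp'')\}$ belongs to $\mE$.

For arbitrary cells, our assumption on subsums holds for $(c\bp',\bp'')$ for all but finitely many $c>0$. This dilation multiplies the term of index $w$ by $c^{2-w}$, so the conclusion holds for each term separately. Finally, replacing $a$ by $\partial^\beta a$ in $E$ replaces $a$ by $(\nabla^{e_1})^\beta a$ in $\{E,E'\}$. Doing so in $E'$ multiplies $\{E,E'\}$ by $(-iKe_1)^\beta$. Both operations involve only nonnegative powers of $K$ and so preserve the conclusion. Bilinearity now gives (i).

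(ii) In an $n$-cell $\bp$, replace the last vector $p_n$ by the two vectors $\tau p+p_n$ and $-\tau p$, where $p$ makes an angle $\pi/4$ with $p_n$. For large $\tau$ this is an $(n+1)$-cell. Regroup as before, placing in $\tilde\psi$ all waves whose frequency does not involve $\Lambda$. The two new waves act on the others through the stress
\[
\sum_w\Lambda^{2-w}\Phi_w(p,-p)[e^{iKp_n\cdot\bx},\tilde\psi]=2\tau^2K^2q(p,p)e^{iKp_n\cdot\bx}+O(\tau).
\]
By the choice of angle, $\sR$ maps the leading term to a nonzero constant multiple of $\tau^2\Delta e^{iKp_n\cdot\bx}$. The coefficient of $\tau^2$ in the stress of the new cell is therefore a nonzero multiple of $\Phi(\bp)$.
\end{proof}

Let $\mP$ be the space of stresses $P$, not involving $a$, such that $aP\in\mE$. For such $P$ we also have $(\partial^\beta a)P\in\mE$.

\begin{lemma}\label{lem:saturate}
For every $\bc\in\C^2$, the space $\mP$ contains $\bc\,Q$ whenever $Q$ is one of
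\[
1,\qquad\partial^\beta\psi,\qquad\partial_t\partial^\beta\psi,\qquad\psi_x\partial^\beta\psi,\qquad\psi_y\partial^\beta\psi\qquad(|\beta|\ge1).
\]
\end{lemma}
\begin{proof}
Write $\bb=(1,0)$ and $\bd=(0,1)$ for the two stress directions. The recursion \eqref{eq:recursion} is covariant under rotations of the plane, with stresses turning through twice the angle. Hence $\mP$ is invariant under rotations, and under their generator $\sJ$. The latter acts by the Leibniz rule and
\[
\sJ\partial_x=\partial_y,\qquad\sJ\partial_y=-\partial_x,\qquad\sJ\bb=2\bd,\qquad\sJ\bd=-2\bb.
\]
We shall use repeatedly that the $j$-th powers of linear forms span the homogeneous polynomials of degree $j$. We also record that
\begin{gather*}
\sR^{\pm e_1}(\bb Q)=Q+O(K^{-2}),\qquad \sR^{\pm e_1}(\bd Q)=\mp2iK^{-1}\partial_yQ+O(K^{-2}),\\
(\mL^{\pm e_1})^{-1}=K^{-2}\pm iK^{-3}(\psi_y+2\partial_x)+O(K^{-4}).
\end{gather*}
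Suppose $P,P'\in\mP$ involve no symbol with an $x$-derivative other than $\psi_x$ itself, and let $P_1,P_1'$ be their first components. By Lemma~\ref{lem:compose}, the coefficient of $K^{-1}$ in $\{aP,aP'\}$ shows that
\begin{equation}\label{eq:first}
P_1\frac{\partial P'}{\partial\psi_x}-P_1'\frac{\partial P}{\partial\psi_x}\in\mP .
\end{equation}

\emph{Step 1: constants and first derivatives.} We have $\Phi_0(p,-p)=2aq(p,p)$, and the vectors $q(p,p)$ span $\C^2$. This gives the constants.

Next consider a $3$-cell. For each $j$ let $k,l$ be the other two indices, and let $\beta_j$ be the symbol of $\sR$ at $p_j$ applied to $-2q(p_k,p_l)$. Each envelope carries the first-order correction in \eqref{eq:inverse}, and the corrections for the vectors $p_j$ and $p_k+p_l=-p_j$ cancel. Modulo terms that do not involve $\psi$, this leaves
\[
\Phi_1(\bp)=-2ia\sum_{j=1}^3\frac{\beta_j}{|p_j|^2}\,q(p_j,p_j)\Big(\frac{p_k}{|p_k|^2}+\frac{p_l}{|p_l|^2}\Big)\cdot U .
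\]
Take $p_1=(1,2)$, $p_2=(1,-2)$ and $p_3=(-2,0)$. Then $(\beta_1,\beta_2,\beta_3)=(\frac45,-\frac45,0)$, and the sum equals
\[
\tfrac2{125}\Big((2,\tfrac32)(-3U_1-4U_2)-(-2,\tfrac32)(-3U_1+4U_2)\Big)=\tfrac{24}{125}(\bb\psi_y-\bd\psi_x).
\]
So $P=\bb\psi_y-\bd\psi_x$ and $P'=\sJ P=\bb\psi_x+\bd\psi_y$ lie in $\mP$. By \eqref{eq:first}, so does $\bb\psi_y+\bd\psi_x$. Hence so do $\bb\psi_y$ and $\sJ(\bb\psi_y)=2\bd\psi_y-\bb\psi_x$. These span all stresses linear in $\nabla\psi$.

\emph{Step 2: higher derivatives.} Fix $c\ge0$ and $j\ge1$, and suppose that $\mP$ contains all $\bc\,\partial_t^c\partial^\beta\psi$ with $|\beta|=j$. Let $Q=\partial_t^c\partial_y^j\psi$. In $\{a\bd Q,a\bc\psi_x\}$ we have
\[
\xi=-2iK^{-3}\partial_y(aQ)+O(K^{-4}),\qquad \xi'=K^{-2}\bc_1\psi_x+O(K^{-3}).
\]
The coefficient of $K^{-2}$ in the bracket is thus $2\bc\,\partial_y(aQ)+\bc_1a\,\bd\,\partial_xQ$. Taking $\bc=\bd$ and then $\bc=\bb$, we find that $\mP$ contains $\bd\,\partial_yQ$ and $2\bb\,\partial_yQ+\bd\,\partial_xQ$. It also contains
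\[
\sJ(\bd\,\partial_yQ)=-2\bb\,\partial_yQ-(j+1)\bd\,\partial_xQ .
\]
Since $j\ge1$, it contains $\bb\,\partial_yQ$. By rotation, our supposition holds with $j+1$ in place of $j$. With $c=0$, this gives all $\bc\,\partial^\beta\psi$.

\emph{Step 3: quadratic terms in $\nabla\psi$.} Let $Q$ be $\psi_x$ or $\psi_y$. In $\{a\bb Q,a\bd\psi_x\}$ we have $\xi'=2iK^{-3}\psi_{xy}+O(K^{-4})$. The coefficient of $K^{-2}$ is $-a\,\bd\,\psi_yQ$ plus terms linear in $\psi$, which are covered by Step 2. So $\mP$ contains $\bd\psi_y^2$ and $\bd\psi_x\psi_y$. Since $\sJ(\bd\psi_y^2)=-2\bb\psi_y^2-2\bd\psi_x\psi_y$, it contains $\bb\psi_y^2$. By rotation it contains every stress quadratic in $\nabla\psi$.

\emph{Step 4: products.} Apply \eqref{eq:first} with $P=\bb Q$, where $Q$ is $\partial_y^j\psi$ or $\psi_y^2$, and with $P'=\bc\psi_x^2$ or $P'=\bc\psi_x\psi_y$. This gives $\bc\psi_xQ$ and $\bc\psi_yQ$. By rotation we obtain all $\bc\psi_x\partial^\beta\psi$ and $\bc\psi_y\partial^\beta\psi$, and every stress cubic in $\nabla\psi$.

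\emph{Step 5: the time derivative.} The coefficient of $K^{-3}$ in $\{a\bb\psi_y,a\bc\psi_x\}$ has weight $3$. Its only term with a time derivative comes from the term $-K^{-4}\partial_t$ of $(\mL^{e_1})^{-1}$, and equals $-ia\,\bc\,\partial_t\psi_y$. All terms of weight at most $3$ without a time derivative are covered by Steps 1--4. Hence $\bc\,\partial_t\psi_y\in\mP$. Rotation and Step 2, with $c=1$, finish the proof.
\end{proof}

We now define the change of variables that the force will imitate. Let
\begin{equation}\label{eq:h}
\partial_*=\partial_x+\sqrt2\,\partial_y,\qquad \bc_*=(1,\sqrt2),\qquad E_0=\bc_*\,a\,\partial_*\psi,\qquad h[a,\psi]=\Delta\sR E_0 .
\end{equation}
The operators $\partial_*$ and $\phi\mapsto\sR(\bc_*\phi)$ are injective on mean-free periodic functions, since their symbols do not vanish on $\Z^2\setminus\{0\}$. Note that $\Delta\sR$ is a differential operator.

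\begin{corollary}\label{cor:coboundary}
We have $E_0\in\mE$, and there is $E_*\in\mE$ with real coefficients such that $\mL_\psi h[a,\psi]=\sR E_*[a,\psi]$ for all smooth $\psi$ and all smooth steady $a$.
\end{corollary}
\begin{proof}
Take $E_*=\Delta(\partial_t-\Delta)E_0-2q(\nabla\psi,\nabla h)$ and apply Lemma~\ref{lem:saturate}.
\end{proof}

\section{Realization of the Stresses on the Attractor}\label{sec:realize}
Fix an integer $s\ge1$, the range $[\nu_0,\nu_1]$, and a real trigonometric polynomial $F_0$. Given a finite set $\Pi=-\Pi\subset\Z^2\setminus\{0\}$ and integers $n\ge2$ and $m\ge s+4$, define
\begin{equation}\label{eq:FK}
\eps=K^{-m},\qquad F_K=F_0-\eps\Delta\sum_{p\in\Pi}e^{iKp\cdot\bx},
\end{equation}
where $K$ is now a large integer. Then $\nabla^\perp F_K\to\nabla^\perp F_0$ in $\sH^s$. Implied constants may depend on all the fixed data, but not on $K$, on time, or on the flow. We write $\psi^\flat=P_{K/2}\psi$.

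Two elementary facts connect the formal series with functions. Suppose that $\phi$ is bounded in every $C^j$ norm and $p\in\Z^2\setminus\{0\}$. First, $P_{K/2}(\phi e^{iKp\cdot\bx})$ and $(I-P_{K/2})\phi$ are $O(K^{-\infty})$ in every norm $\|\cdot\|_\sigma$. Second, by Taylor's formula for the symbol, the series for $\sR^p$ is an asymptotic expansion of $e^{-iKp\cdot\bx}\sR(\,\cdot\,e^{iKp\cdot\bx})$ on such functions.

In this section every $\xi_\mu$ is evaluated at $\psi^\flat$ and truncated after the term $K^{-mn}$.

\begin{lemma}\label{lem:structure}
Let $\psi$ be the stream function of a flow with $\nu\in[\nu_0,\nu_1]$ and force $F_K+F'$, where $\sum_k|k|^2e^{\varrho_K(k)}|\hat F'_k|\le\eps^n$. Then all space-time derivatives of $\psi^\flat$ are $O(1)$. Moreover,
\[
\|\psi-\psi^\flat-\psi^\sharp\|_1=O(K\eps^n),\qquad\text{where}\quad
\psi^\sharp=\sum_{1\le|\mu|<n}(\theta\eps)^{|\mu|}\xi_\mu e^{iKp_\mu\cdot\bx}
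\]
and $\xi_\mu$ is given by \eqref{eq:recursion} for the waves $p\in\Pi$, all with amplitude $1$. In particular, $\|\psi-\psi^\flat\|_1=O(K\eps)$.
\end{lemma}
\begin{proof}
The forces are bounded in $\sH^1$ and in the weighted norm of Lemma~\ref{lem:smooth}, which gives the first claim. By \eqref{eq:recursion} and the two facts above,
\[
(I-P_{K/2})\big(\mN(\psi^\flat+\psi^\sharp)-\theta F_K\big)=O(K^2\eps^n)\quad\text{in }\|\cdot\|_0 .
\]
Indeed, the truncation errors and the products of degree at least $n$ in $\eps$ have this size, and the non-oscillating terms are removed by $I-P_{K/2}$ up to $O(K^{-\infty})$.

Let $z=(I-P_{K/2})(\psi-\psi^\sharp)$, which differs from $\psi-\psi^\flat-\psi^\sharp$ by $O(K^{-\infty})$. Subtracting the two equations and using \eqref{eq:bilinear}, we get
\[
\|(\partial_t-\Delta)z\|_0\le C\|z\|_1+CK^2\eps^n.
\]
The function $z$ is bounded on $\R$ and has only modes $|k|\ge K/2$. On these modes, $\|e^{t\Delta}\phi\|_1\le Ct^{-1/2}e^{-K^2t/8}\|\phi\|_0$. Duhamel's formula from $t=-\infty$ gives
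\[
\sup_t\|z\|_1\le CK^{-1}\big(\sup_t\|z\|_1+K^2\eps^n\big),
\]
and the claim follows for large $K$.
\end{proof}

We keep the waves in $F_K$ fixed and add much weaker ones, which complete them to cells. The point of the next lemma is that the cost $K^M$ of doing so has an exponent independent of the space of amplitudes.

\begin{lemma}\label{lem:realize}
Let $E\in\mE_n$ have real coefficients. There exist $\Pi$, $m$ and an integer $M\ge1$, depending only on $E$, $n$ and $s$, with the following property. Let $\mV$ be a finite-dimensional normed space of real trigonometric polynomials. For large $K$ there is a linear map $G_K$ from $\mV$ to real mean-free trigonometric polynomials, with $\|G_Ka\|_{s+1}=O(K^M)$ for $|a|\le1$, such that the following holds.

Let $\psi$ be the stream function of any flow with $\nu\in[\nu_0,\nu_1]$ and force $F_K+K^{-3M}G_Ka^\circ$, where $|a^\circ|\le1$. Then Lemma~\ref{lem:structure} applies to $\psi$. Moreover, for each $a\in\mV$ with $|a|\le1$, there is a smooth real mean-free function $\zeta$ such that
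\begin{gather*}
\big\|\mL_\psi\zeta+\theta^n\sR E[a,\psi^\flat]-\theta G_Ka\big\|_0=O(K^{-1}),\\
\|\zeta\|_1=O(K^M),\qquad \|P_{K/2}\zeta\|_1=O(K^{-\infty}).
\end{gather*}
If $\psi$ is steady, so is $\zeta$.
\end{lemma}
\begin{proof}
\emph{Choice of cells.} Fix $w$, and consider the span of the vectors $(\Phi_0(\bp),\dots,\Phi_w(\bp))$ over all $n$-cells. The entries are homogeneous of different degrees, so this span contains $(0,\dots,0,\Phi_w(\bp))$. The entries are also rational in the free variables $p_2,\dots,p_n$. So the span does not change if we allow only integer cells outside a given finite union of proper affine subspaces.

Choosing cells one at a time, we therefore find finitely many integer $n$-cells $\bp^\kappa$, constants $c_\kappa$, integers $w_\kappa$ and multi-indices $\beta_\kappa$ such that
\begin{equation}\label{eq:combination}
\sum_\kappa c_\kappa K^{w_\kappa-2}\Phi(\bp^\kappa)[\partial^{\beta_\kappa}a,\psi]=E[a,\psi]+O(K^{-1}),
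\end{equation}
and such that the vectors $p^\kappa_j$, $2\le j\le n$, satisfy no nontrivial integer relation whose coefficients have absolute sum at most $2n$. Let $\Pi$ consist of these vectors and their negatives. Put $w=\max w_\kappa$, $m=w+s+4$ and $M=mn+w+s+1$. Define
\[
g_\kappa=-\Delta\big(\partial^{\beta_\kappa}a\,e^{iKp_1^\kappa\cdot\bx}\big),\qquad
G_Ka=\operatorname{Re}\sum_\kappa c_\kappa K^{w_\kappa-2}\eps^{1-n}g_\kappa .
\]
The bound on $G_Ka$ is clear. Its frequencies lie within a fixed distance of $K\Z^2$, so $F'=K^{-3M}G_Ka^\circ$ satisfies the hypothesis of Lemma~\ref{lem:structure}.

\emph{Construction of $\zeta$.} Adjoin to the list $\Pi$ the wave $p_1^\kappa$, with amplitude $\partial^{\beta_\kappa}a$. Let $(1,\mu)$ denote a multi-index of degree one in the new wave, and set
\[
\zeta_\kappa=\sum_{0\le|\mu|<n}(\theta\eps)^{|\mu|}\xi_{(1,\mu)}e^{iK(p_1^\kappa+p_\mu)\cdot\bx}.
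\]
The equation $p_1^\kappa+p_\mu=0$ says that $p_\mu=p_2^\kappa+\dots+p_n^\kappa$. By the absence of relations, its only solution with $|\mu|<n$ takes each of $p^\kappa_2,\dots,p^\kappa_n$ once. For this $\mu$ we have $S_{(1,\mu)}=\Phi(\bp^\kappa)$. Hence \eqref{eq:recursion} gives, in $\|\cdot\|_0$,
\[
\mL_{\psi^\flat+\psi^\sharp}\zeta_\kappa=g_\kappa-(\theta\eps)^{n-1}\sR\Phi(\bp^\kappa)[\partial^{\beta_\kappa}a,\psi^\flat]+O(K^2\eps^n),
\]
with the series for $\Phi$ truncated as well. Since $\|\zeta_\kappa\|_1=O(K)$, Lemma~\ref{lem:structure} and \eqref{eq:bilinear} allow us to replace $\psi^\flat+\psi^\sharp$ by $\psi$ with the same error. Now take
\[
\zeta=\theta\operatorname{Re}\sum_\kappa c_\kappa K^{w_\kappa-2}\eps^{1-n}\zeta_\kappa ,
\]
with its mean removed. By \eqref{eq:combination}, the required equation holds with error $O(K^{-1}+K^w\eps)=O(K^{-1})$. The other assertions follow from the form of $\zeta_\kappa$.
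\end{proof}

\section{Linear Independence on the Attractors}\label{sec:indep}
The change of variables \eqref{eq:h} is linear in $\psi$. To move many samples of the observation independently with it, we need the sampled states to be linearly independent.

\begin{lemma}\label{lem:indep}
Fix $D\ge1$, $\eta>0$ and $[\nu_0,\nu_1]$. Consider the set of forces for which there exist $\gamma_\kappa\in[\nu_0,\nu_1]$, $\bu_\kappa\in\mA_{\gamma_\kappa}$ and $c_\kappa\in\R$, for $1\le\kappa\le D$, such that
\begin{gather*}
\sum_\kappa c_\kappa\bu_\kappa=0,\qquad c_1=1,\qquad|c_\kappa|\le\eta^{-1},\\
\dist\big((\gamma_1,\bu_1),(\gamma_\kappa,\bu_\kappa)\big)\ge\eta\quad\text{for }\kappa\ge2 .
\end{gather*}
This set is thin.
\end{lemma}
\begin{proof}
The set is closed by Fact~\ref{fact}(iii). Suppose it contains a nonempty open set $\mathcal U\subset\sH^s$. Given a configuration as in the statement, let $\psi_\kappa$ be the stream function of the flow through $\bu_\kappa$ at time $0$. Put $\partial=\partial_x-i\partial_y$ and
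\[
z_\kappa=\partial\psi_\kappa(\cdot,0),\qquad\theta_\kappa=\gamma_\kappa^{-2},\qquad Z_{j,l}=\sum_\kappa c_\kappa\gamma_\kappa\theta_\kappa^j\,z_\kappa^l .
\]
The linear relation says that $Z_{0,1}\equiv0$. We say that the configuration has \emph{level} $j$ if also $Z_{j',l}\equiv0$ whenever $1\le j'\le j$ and $0\le l\le j'+1$. We claim that every trigonometric polynomial in $\mathcal U$ has a configuration of every level.

Level $0$ holds by assumption. Suppose the claim holds for level $j$, and let $F_0$ give a force in $\mathcal U$. Form $F_K$ as in \eqref{eq:FK}, with $n=2$ and a set $\Pi$ to be chosen. For large $K$ it has a configuration of level $j$. Along a subsequence these converge to a configuration for $F_0$. By Lemma~\ref{lem:structure}, the $\psi_\kappa^\flat(\cdot,0)$ converge in $C^\infty$ and the $z_\kappa$ converge uniformly. So the limit has level $j$.

Fix $1\le l\le j+1$ and put $z_\kappa^\flat=\partial\psi^\flat_\kappa(\cdot,0)$. Identify $p$ with $p_1+ip_2$. By Lemma~\ref{lem:structure}, uniformly in $\bx$,
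\[
z_\kappa^l=(z^\flat_\kappa)^l+l\theta_\kappa\eps\sum_{p\in\Pi}(z_\kappa^\flat)^{l-1}\big((\partial+iK\bar p)\xi_p\big)e^{iKp\cdot\bx}+O(K^2\eps^2),
\]
with $\xi_p$ given by \eqref{eq:single} at $\psi_\kappa^\flat$. Test the identity $Z_{j,l}=0$ against $\chi e^{-iKp\cdot\bx}$, where $\chi$ is a fixed smooth function and $p\in\Pi$. Since $m\ge4$, we obtain
\begin{equation}\label{eq:test}
\int_\Omega\chi\sum_\kappa c_\kappa\gamma_\kappa\theta_\kappa^{j+1}(z_\kappa^\flat)^{l-1}(\partial+iK\bar p)\xi_p\,d\bx=O(K^{-2}).
\end{equation}
The left side has the form $KX_0(p)+X_1(p)+K^{-1}X_2(p)+O(K^{-2})$. The functions $X_0,X_1,X_2$ depend on $K$, but they lie in fixed finite-dimensional spaces of rational functions of $p$, homogeneous of degrees $1$, $0$ and $-1$. Choose $\Pi$ so that no nonzero element of the direct sum of these spaces vanishes on $\Pi$. Then \eqref{eq:test} implies that all three functions tend to zero.

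For $p=e^{i\alpha}$ and $z=\partial\psi$, we have $p\cdot U=\operatorname{Im}(pz)$ and $p\cdot\nabla=\frac12(p\partial+\bar p\bar\partial)$. Thus \eqref{eq:single} gives
\[
(\partial+iK\bar p)\xi_p=iK\bar p+\frac{z-\bar p^2\bar z}{2i}+K^{-1}\Big(p\Big(\frac{iz^2}4+\frac{\partial z}2\Big)+\cdots\Big)+O(K^{-2}),
\]
where the dots stand for terms in $\bar p$ and $\bar p^3$. Comparing Fourier coefficients in $\alpha$, we find that the limit configuration satisfies
\[
Z_{j+1,l-1}=0,\qquad Z_{j+1,l}=0,\qquad \frac i4Z_{j+1,l+1}+\frac1{2l}\partial Z_{j+1,l}=0 .
\]
As $l$ ranges over $1,\dots,j+1$, this shows that it has level $j+1$. The claim follows.

Now take a configuration of level $2D$ for a trigonometric polynomial force. For each $0\le l<D$ we have $Z_{j,l}=0$ for $D\le j<2D$. By the Vandermonde determinant in the distinct values of $\theta_\kappa$,
\[
\sum_{\kappa:\,\gamma_\kappa=\gamma_1}c_\kappa z_\kappa^l\equiv0\qquad(0\le l<D).
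\]
In this sum, each $z_\kappa$ with $\kappa\ne1$ is a real analytic function different from $z_1$. So there is a point $\bx$ at which all of them differ from $z_1(\bx)$. Some polynomial of degree less than $D$ equals $1$ at $z_1(\bx)$ and vanishes at the other values. It follows that $c_1=0$, a contradiction.
\end{proof}

Taking a countable union of these thin sets gives the following.

\begin{corollary}
Let $0\le s\le\infty$. For generic $\f\in\sH^s$, the attractors $\mA_\nu$, $\nu>0$, are pairwise disjoint, and their union is a linearly independent subset of $H$.
\end{corollary}

\section{Uniqueness of the Inverse Problem for Unsteady Flows}\label{sec:unsteady}
Given times $t_1,\dots,t_L$ and $\eta>0$, we call two flows $(\nu,\bu)$ and $(\gamma,\bv)$ \emph{$\eta$-separated} if
\[
|\bu(t_j)-\bu(t_l)|\ge\eta\ \text{ for }j\ne l,\qquad
|\nu-\gamma|+|\bu(t_j)-\bv(t_l)|\ge\eta\ \text{ for all }j,l .
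\]

\begin{lemma}\label{lem:key}
Given an integer $s\ge1$, a radius $R$ and $[\nu_0,\nu_1]$, there is an integer $L$ with the following property. Let $\ell$ be a modal observation, let $t_1,\dots,t_L\in\R$, and let $\eta>0$. Consider the set of forces that admit $\eta$-separated flows with viscosities in $[\nu_0,\nu_1]$ and
\begin{equation}\label{eq:equal}
\ell(\bu(t_j))=\ell(\bv(t_j)),\qquad j=1,\dots,L .
\end{equation}
This set is closed in $H$, and nowhere dense in the open ball of radius $R$ of $\sH^s$.
\end{lemma}
\begin{proof}
Choose $n$ with $E_*\in\mE_n$, where $E_*$ is given by Corollary~\ref{cor:coboundary}. Let $\Pi,m,M$ be given by Lemma~\ref{lem:realize} for $E_*$. Let $R_1$ bound $\|\psi\|_1$ for all flows under consideration, and let $d$ be the exponent of Lemma~\ref{lem:cover} for the bound $R_1+1$. Set
\begin{equation}\label{eq:L}
L=(3M+1)(2d+2)+1 .
\end{equation}
The set in question is closed by Fact~\ref{fact}(iii). Suppose it contains a nonempty open subset $\mathcal U$ of the ball.

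\emph{Step 1: choice of amplitudes.} For a pair of flows put
\[
\bw_j=\nu^{-2n}\bu(t_j)-\gamma^{-2n}\bv(t_j),\qquad j=1,\dots,L.
\]
Suppose the pair is $\eta$-separated and the $\bw_j$ are linearly dependent. Dividing the relation by the largest coefficient of the $\bu(t_j)$ produces a configuration as in Lemma~\ref{lem:indep}, with $D=2L$ and with a possibly smaller $\eta$ that does not depend on the pair. We may therefore fix a trigonometric polynomial $\f_0=\nabla^\perp F_0\in\mathcal U$ for which the $\bw_j$ are independent for every $\eta$-separated pair.

Write $\ell(\nabla^\perp\phi)=\int_\Omega e\phi$, where $e\ne0$ is a mean-free trigonometric polynomial. For a real trigonometric polynomial $a$, define a linear functional on $H$ by
\[
\lambda_a(\nabla^\perp\phi)=\ell\big(\nabla^\perp h[a,\phi]\big)=\int_\Omega a\,\Delta\sR(\bc_*e)\,\partial_*\phi\,d\bx .
\]
Each $\lambda_a$ involves finitely many modes. The factor $\Delta\sR(\bc_*e)$ is a nonzero trigonometric polynomial and $\partial_*$ is injective, so these functionals separate the points of $H$. Hence the linear map
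\[
Y:a\mapsto\big(\lambda_a(\bw_1),\dots,\lambda_a(\bw_L)\big)
\]
is onto $\R^L$ for each $\eta$-separated pair for $\f_0$. By Fact~\ref{fact}(iii), there are a finite-dimensional Euclidean space $\mV$ of amplitudes and a constant $c>0$ such that the $L$-th singular value of $Y|_\mV$ is at least $c$. This holds for every $\eta$-separated pair for every force sufficiently close to $\f_0$ in $H$.

\emph{Step 2: change of variables.} Put $r=K^{-3M}$ and $\rho=r/K$. For large $K$, all the forces
\[
F_K+rG_Ka,\qquad a\in\mV,\ |a|\le1,
\]
belong to $\mathcal U$ and are close to $F_0$. Let $(\nu,\bu)$ be a flow for one of them, with stream function $\psi$. Take $\zeta$ from Lemma~\ref{lem:realize}, with the same $a$, and put
\[
\xi=\zeta+\theta^nh[a,\psi^\flat],\qquad\tilde\psi=\psi-r\xi .
\]
Corollary~\ref{cor:coboundary} and the bound $\|\psi-\psi^\flat\|_1=O(K^{-1})$ give $\mL_\psi\xi=\theta G_Ka+O(K^{-1})$ in $\|\cdot\|_0$. Also $\|\xi\|_1=O(K^M)$. Therefore
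\begin{equation}\label{eq:pseudo}
\mN(\tilde\psi)=\mN(\psi)-r\mL_\psi\xi-r^2\sR q(\nabla\xi,\nabla\xi)=\theta F_K+O(\rho),
\end{equation}
and $\|\tilde\psi\|_1\le R_1+1$ for large $K$. Up to an error $O(\rho)$, the parameter $a$ has disappeared from the equation. It appears instead in the observation. With $\tilde\bu(t)=\nu\nabla^\perp\tilde\psi(\nu t)$, the bound on $P_{K/2}\zeta$ gives
\begin{equation}\label{eq:obs}
\ell(\bu(t))=\ell(\tilde\bu(t))+r\nu^{-2n}\lambda_a(\bu(t))+O(\rho).
\end{equation}

\emph{Step 3: counting.} Divide $[\nu_0,\nu_1]$ into $O(\rho^{-1})$ intervals of length at most $\rho$. On each interval, freeze $\theta$ in \eqref{eq:pseudo} and apply Lemma~\ref{lem:cover}, with $T>\nu_1\max|t_j|$. This divides all the pairs $(\nu,\tilde\psi)$, \emph{for all $a$ at once}, into $O(\rho^{-d-1})$ classes. By \eqref{eq:pseudo}, each fixed Fourier coefficient of $\tilde\psi$ is uniformly Lipschitz in time. So within a class, each fixed Fourier coefficient of $\tilde\bu(t_j)$ varies by $O(\rho)$. That of $\bu(t_j)$ varies by $O(\rho+rK^M)=O(K^{-1})$.

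Every $a$ in the unit ball of $\mV$ has an $\eta$-separated pair satisfying \eqref{eq:equal}. Choose one, and assign $a$ to the corresponding pair of classes. By \eqref{eq:obs},
\[
\big(\ell(\tilde\bu(t_j))-\ell(\tilde\bv(t_j))\big)_{j=1}^L+rYa=O(\rho).
\]
Within a pair of classes, the first term varies by $O(\rho)$ and the map $Y|_\mV$ varies by $O(K^{-1})$. Fix one parameter $a_0$ assigned to this pair, and let $Y_0$ be its map. Every other parameter assigned to the pair satisfies
\[
|Y_0(a-a_0)|=O(K^{-1}).
\]
By Step 1, these parameters lie in a subset of the unit ball of measure $O(K^{-L})$. There are $O(\rho^{-2d-2})=O(K^{L-1})$ pairs of classes, by \eqref{eq:L}. So the unit ball of $\mV$ has measure $O(K^{-1})$, which is false for large $K$.
\end{proof}

\begin{theorem}\label{thm:unsteady}
Let $\ell$ be a modal observation and let $0\le s\le\infty$. For generic $\f\in\sH^s$ the following holds. Let $(\nu,\bu)$ and $(\gamma,\bv)$ be flows with arbitrary viscosities $\nu,\gamma>0$, at least one of which is not steady. If
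\[
\ell(\bu(t))=\ell(\bv(t))\quad\text{on some time interval},
\]
then $\nu=\gamma$ and $\bu\equiv\bv$.
\end{theorem}
\begin{proof}
By analyticity, equality of the data on an interval implies equality on $\R$. Let $\mathcal B_j$ be the set of forces that admit flows with $\nu,\gamma\in[1/j,j]$, $\ell(\bu)\equiv\ell(\bv)$, and
\[
|\nu-\gamma|+|\bu(0)-\bv(0)|\ge1/j,\qquad\max_{|t|\le1}|\bu(t)-\bu(0)|\ge1/j .
\]
By Fact~\ref{fact}(i), every force for which the conclusion fails lies in some $\mathcal B_j$. By Fact~\ref{fact}(iii), each $\mathcal B_j$ is closed in $H$.

For such a pair, the images of a short interval about $0$ under $(\nu,\bu)$ and $(\gamma,\bv)$ are disjoint, and $\bu$ is not constant on that interval. So for any $L$, the pair is $\eta$-separated for some rational times $t_1,\dots,t_L$ and some rational $\eta>0$. By Lemma~\ref{lem:key}, $\mathcal B_j$ is meager in every ball of $\sH^{s'}$, for every integer $s'\ge1$. By Baire's theorem it is thin.
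\end{proof}

The integer $L$ in Lemma~\ref{lem:key} does not depend on the sampling times. This gives a version of the theorem for finitely many real numbers.

\begin{theorem}\label{thm:samples}
Given an integer $s\ge1$, a radius $R$ and $[\nu_0,\nu_1]$, there is an integer $L'$ with the following property. Prescribe a modal observation $\ell$ and times $t_1,\dots,t_{L'}$. Then the following holds for generic $\f$ in the open ball of radius $R$ of $\sH^s$. Let $(\nu,\bu)$ and $(\gamma,\bv)$ be flows with viscosities in $[\nu_0,\nu_1]$. If the states $\bu(t_j)$ are distinct and $\ell(\bu(t_j))=\ell(\bv(t_j))$ for all $j$, then $\nu=\gamma$ and $\bu\equiv\bv$.
\end{theorem}
\begin{proof}
Take $L'=3L$, and suppose the two flows are different. Draw an arrow from $l$ to $j$ when $(\gamma,\bv(t_l))=(\nu,\bu(t_j))$. By Fact~\ref{fact}(i) there are no loops, and at most one arrow leaves each index. Every subgraph thus has a vertex of degree at most two, so the graph can be colored with three colors. Some $L$ indices have the same color. For these times the flows are $\eta$-separated for some rational $\eta>0$, and Lemma~\ref{lem:key} applies.
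\end{proof}

\section{Steady Flows and the Optimal Number of Observations}\label{sec:steady}
A steady flow yields only one number per observation, so the unknown parameters must be counted. We use the Sard--Smale theorem \cite{S}, as Foias and Temam did for individual steady states \cite{FT77}. It implies that a smooth Fredholm map of negative index between separable Banach manifolds has meager image. For a \emph{pair} of steady states with the same force, the required surjectivity is not automatic, and Lemma~\ref{lem:realize} is needed again.

\begin{lemma}\label{lem:steady}
Let $\Gamma$ be either $(0,\infty)^2$ or a single point of it. Let $\mO=(\ell_1,\dots,\ell_{m_0})$ consist of linearly independent modal observations, with $m_0>\dim\Gamma$. The forces that admit different steady flows $(\nu,\bu)$ and $(\gamma,\bv)$ with $(\nu,\gamma)\in\Gamma$ and $\mO(\bu)=\mO(\bv)$ form a countable union of thin sets.
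\end{lemma}
\begin{proof}
Restrict to $\nu,\gamma\in[\nu_0,\nu_1]$ and $|\nu-\gamma|+|\bu-\bv|\ge\eta$, and call such pairs admissible. The corresponding set of forces is closed in $H$. Suppose it contains a nonempty open set $\mathcal U\subset\sH^s$, with $s\ge1$ an integer. Write $\theta'=\gamma^{-2}$, and consider the smooth map
\[
(\psi,\psi',\nu,\gamma,F)\mapsto\big(\mN(\psi)-\theta F,\ \mN(\psi')-\theta'F,\ \mO(\nu\nabla^\perp\psi-\gamma\nabla^\perp\psi')\big).
\]
Here $\psi,\psi'\in H^{s+3}$ and $F\in H^{s+1}$ are steady and mean-free, and $(\nu,\gamma)\in\Gamma$. The target is $H^{s+1}\times H^{s+1}\times\R^{m_0}$, again with mean-free functions. For fixed $F$, the map is Fredholm of index $\dim\Gamma-m_0<0$.

Call a zero \emph{regular} if the derivative in $(\psi,\psi',F)$ is onto. The regular zeros form a manifold, whose projection to $F$ is Fredholm of the same negative index. Its image is therefore meager. So a dense set of forces in $\mathcal U$ has an admissible zero that is not regular. Regularity is an open condition. When forces converge in $\sH^s$, their admissible zeros have convergent subsequences, by elliptic regularity. Hence \emph{every} force in $\mathcal U$ has an admissible zero that is not regular.

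Choose $n$ with $E_0\in\mE_n$. By Lemma~\ref{lem:indep}, we can choose a trigonometric polynomial $F_0$ in $\mathcal U$ such that $\theta^{n-1}\psi\ne(\theta')^{n-1}\psi'$ for all its admissible pairs. Apply Lemma~\ref{lem:realize} to $E_0$, and take an admissible zero for $F_K$ that is not regular.

The range of the derivative is closed. So there is a nonzero triple $(\phi,\phi',c)$ such that $\theta\phi+\theta'\phi'=0$ and, for all smooth mean-free $\xi$,
\begin{equation}\label{eq:cokernel}
\int_\Omega\phi\,\mL_\psi\xi=-\nu\,c\cdot\mO(\nabla^\perp\xi),\qquad
\int_\Omega\phi'\mL_{\psi'}\xi=\gamma\,c\cdot\mO(\nabla^\perp\xi).
\end{equation}
By ellipticity, $\phi$ is smooth. It is nonzero, since the observations are independent. Normalize $\|\phi\|_{L^2}=1$. Testing \eqref{eq:cokernel} with fixed trigonometric polynomials bounds $c$, and taking $\xi=\phi$ then bounds $\phi$ in $H^1$. Along a subsequence $K\to\infty$, the pairs converge to an admissible pair for $F_0$, and $\phi$ converges in $L^2$ to a nonzero mean-free function.

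Fix a trigonometric polynomial $a$. Insert in \eqref{eq:cokernel} the functions $\zeta$ that Lemma~\ref{lem:realize} provides for $\psi$ and for $\psi'$, and add the two identities. The right sides tend to zero. The terms containing $G_Ka$ cancel, because $\theta\phi+\theta'\phi'=0$. In the limit,
\[
\int_\Omega a\;\sR(\bc_*\phi)\;\partial_*\big(\theta^{n-1}\psi-(\theta')^{n-1}\psi'\big)\,d\bx=0 .
\]
Neither $F_K$ nor the subsequence depends on $a$, so this holds for every $a$. The last factor is real analytic and not identically zero. Hence $\sR(\bc_*\phi)=0$ and $\phi=0$, a contradiction.
\end{proof}

Combining Theorem~\ref{thm:unsteady} with Lemma~\ref{lem:steady} gives our main result.

\begin{theorem}\label{thm:main}
Let $0\le s\le\infty$.
\begin{enumerate}[(i)]
\item Let $\mO=(\ell_1,\ell_2,\ell_3)$ be any three linearly independent modal observations. For generic $\f\in\sH^s$, any two flows $(\nu,\bu)$ and $(\gamma,\bv)$, with arbitrary $\nu,\gamma>0$, that satisfy $\mO(\bu(t))=\mO(\bv(t))$ on some time interval have $\nu=\gamma$ and $\bu\equiv\bv$.
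\item Let $\ell$ be any modal observation and let $\nu>0$. For generic $\f\in\sH^s$, any two trajectories on $\mA_\nu$ that satisfy $\ell(\bu(t))=\ell(\bv(t))$ on some time interval coincide.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:determining}
Let $\bu$ and $\bv$ solve \eqref{eq:nse} on $[0,\infty)$, with viscosities $\nu$ and $\gamma$ and arbitrary initial data in $H$.
\begin{enumerate}[(i)]
\item If $\f$ is as in Theorem~\ref{thm:main}(i) and $\mO(\bu(t)-\bv(t))\to0$ as $t\to\infty$, then $\nu=\gamma$ and $|\bu(t)-\bv(t)|\to0$.
\item If $\f$ is as in Theorem~\ref{thm:main}(ii), $\gamma=\nu$, and $\ell(\bu(t)-\bv(t))\to0$, then $|\bu(t)-\bv(t)|\to0$.
\end{enumerate}
\end{corollary}
\begin{proof}
Every sequence $t_j\to\infty$ has a subsequence along which $\bu(t_j+\cdot)$ and $\bv(t_j+\cdot)$ converge to flows. These flows have the same data, so they coincide.
\end{proof}

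We finish by showing that the number three cannot be lowered. The data of a branch of steady states trace a curve, and a curve in the plane can cross itself robustly.

\begin{theorem}\label{thm:sharp}
Let $\mO=(\ell_1,\ell_2)$ be any two modal observations. There is a nonempty open set of forces in $H$, each of which has steady flows $(\nu,\bu)$ and $(\gamma,\bv)$ with $\nu\ne\gamma$ and $\mO(\bu)=\mO(\bv)$.
\end{theorem}
\begin{proof}
We may assume that $\ell_1$ and $\ell_2$ are independent. All functions below are steady, and $\theta$ ranges over $[1,2]$. Since $|p|\le2|p+l|\,|l|$ for $l,p+l\in\Z^2\setminus\{0\}$, we have
\begin{equation}\label{eq:weak}
\|\sR q(\nabla\phi,\nabla\phi')\|_{-1/4}\le C\|\phi\|_{3/4}\|\phi'\|_{5/4}.
\end{equation}
Call a family $\Sigma_\theta$ \emph{reachable} if, for every $\delta>0$, there are a trigonometric polynomial $F$ and a continuous family $V_\theta$ of trigonometric polynomials of bounded degree such that, for all $\theta$,
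\[
\|V_\theta\|_{3/4}<\delta,\qquad\|\mN(V_\theta)+\Sigma_\theta-\theta F\|_{-1/4}<\delta .
\]
Uniform limits in $\|\cdot\|_{-1/4}$ of reachable families are reachable. So are sums: choose the second $V$ after the first, and so small that the cross term is negligible by \eqref{eq:weak}.

We claim that $\theta^jg$ is reachable for every $j\ge1$ and every mean-free trigonometric polynomial $g$. This is clear for $j=1$. For the inductive step, it suffices to treat $g=g_0\cos(k\cdot\bx+\alpha)$. Choose $p\in\Z^2$ such that the symbol of $\sR$ at $k$ does not annihilate $q(p,p)$, and let
\[
V'=cK^{-1}\cos((Kp+k)\cdot\bx+\alpha),\qquad V''=K^{-1}\cos(Kp\cdot\bx).
\]
For a suitable constant $c$, we have $2\sR q(\nabla V',\nabla V'')\to g$ in $\|\cdot\|_{-1/4}$ as $K\to\infty$. A plane wave does not interact with itself. So $V=\theta^{j-1}V'+\theta V''$ satisfies $\|V\|_{3/4}\to0$ and
\[
\mN(V)+\theta^jg=-\theta^{j-1}\Delta V'-\theta\Delta V''+o(1).
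\]
Fix a large $K$. The two explicit terms on the right form a reachable family, by the inductive hypothesis. Adding the corresponding correction to $V$, as for sums, proves the claim. By the Weierstrass theorem, every continuous family of trigonometric polynomials of bounded degree is reachable.

Choose such a family $\phi_\theta$, smooth in $\theta$ and small in $\|\cdot\|_{5/4}$, for which the plane curve $\theta\mapsto\theta^{-1/2}\mO(\nabla^\perp\phi_\theta)$ has a transversal double point. Take $F$ and $V_\theta$ for $\Sigma_\theta=\mN(\phi_\theta)$. Let $F'$ be any force within $\delta$ of $F$ in $H^1$, a norm that dominates $\|\cdot\|_{-1/4}$. The equation $\mN(\phi_\theta+V_\theta+z)=\theta F'$ reads
\[
-\Delta z=\sR q\big(\nabla(2\phi_\theta+2V_\theta+z),\nabla z\big)+O(\delta)\quad\text{in }\|\cdot\|_{-1/4},
\]
where the last term does not depend on $z$. For small $\delta$, \eqref{eq:weak} and the contraction principle give a solution with $\|z_\theta\|_{5/4}=O(\delta)$, continuous in $\theta$. By elliptic regularity, this yields a branch of steady flows for $\nabla^\perp F'$. Its data curve is uniformly $O(\delta)$-close to the chosen one. By the Brouwer degree, a transversal double point persists under uniformly small perturbations. So two different values of $\theta$ give the same data.
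\end{proof}

\section{Conclusions}
For a generic steady force, the number of Fourier coefficients needed to identify the viscosity does not depend on the Reynolds number. It is one for unsteady flows and exactly three when steady flows are admitted. The same data determine the state. The growth of $N$ in \cite{BH} is thus not needed for uniqueness, outside a meager set of forces.

Our results concern uniqueness only. They provide neither a quantitative stability estimate nor an algorithm, whereas \cite{BH} provides both when $N$ is large. They also do not decide the question for any particular force, or within a fixed finite-dimensional family of forces, since the proof uses perturbations of arbitrarily high wavenumber. It would be interesting to know how the conditioning of the inverse problem improves as the number of observed modes grows from three to the range in which nudging converges.

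\appendix
\section{Proofs of the standard estimates}
\begin{proof}[Proof of Lemma~\ref{lem:smooth}]
The function $\varrho_K$ is subadditive, and $\varrho_K(k)\le|k|$ with equality for $|k|\le K/2$. Fix an initial time, which we take to be $0$. Consider holomorphic functions on the sector $\{|\arg t|<\pi/4,\ |t|<t_0\}$, $t_0\le1$, with the norm
\[
\sup_t\sum_k|k|\,e^{\varrho_K(k)\operatorname{Re}t}\,|\hat\phi_k(t)| .
\]
By subadditivity, \eqref{eq:bilinear} holds with the exponential weight inserted. In the sector we also have
\[
e^{-(|k|^2-\varrho_K(k))\operatorname{Re}t}\le1,\qquad |k|\,e^{-(|k|^2-\varrho_K(k))\operatorname{Re}t}\le C|t|^{-1/2}.
\]
So Duhamel's formula for \eqref{eq:stream}, integrated along rays, is a contraction on a ball of radius $2R$ when $t_0=t_0(R)$ is small. By uniqueness, its fixed point extends $\psi$. Cauchy's estimate on the disc $|t-t_0/2|\le t_0/4$ gives
\[
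\sum_ke^{t_0\varrho_K(k)/4}\,|\partial_t^j\hat\psi_k(t_0/2)|\le C(R,j).
\]
The initial time was arbitrary, and restricting to $|k|<K/2$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cover}]
By \eqref{eq:bilinear}, the difference $z$ of two such functions satisfies $\|(\partial_t-\Delta)z\|_0\le CR\|z\|_1+2\rho$. We have $\|e^{t\Delta}\phi\|_\sigma\le Ct^{-\sigma/2}\|\phi\|_0$. Duhamel's formula and the singular Gr\"onwall inequality then give
\begin{equation}\label{eq:smoothing}
\sup_{[t,t+1]}\|z\|_1+\|z(t+1)\|_{3/2}\le C_1\big(\|z(t)\|_1+\rho\big),\qquad C_1=C_1(R).
\end{equation}
Suppose a class has diameter at most $\delta$ in $\|\cdot\|_1$ at time $t$, where $\delta\ge\rho$. At time $t+1$ it lies in a ball of radius $2C_1\delta$ for $\|\cdot\|_{3/2}$. Such balls are precompact for $\|\cdot\|_1$. So the class splits into at most $2^d$ subclasses of diameter at most $\delta/2$ at time $t+1$, where $d$ depends only on $C_1$.

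Let $j\ge0$ be the least integer with $2^{1-j}R\le\rho$. Start at time $-T-j$ with one class and $\delta=2R$. After $j$ steps we have at most $2^{dj}\le C(R)\rho^{-d}$ classes, each of diameter at most $\rho$ at time $-T$. Iterating \eqref{eq:smoothing} gives the bound on $[-T,T]$.
\end{proof}

\end{document}
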